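\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Permanent incommensurate time crystal in a periodically driven open three-level Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical bond density wave of a shaken atom-cavity system has been observed only as a transient. We prove that it can be permanent in the driven open three-level Dicke model, and we determine when. For weak shaking below the superradiant threshold, one quadratic polynomial decides the possible fates of almost all mean-field trajectories. Its smaller root describes an attracting torus, on which the bond order stays finite however weak the shaking is. The motion is quasiperiodic for most driving frequencies. For $N$ atoms, we derive the dephasing law from the full master equation and obtain a lifetime proportional to $N$.
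\end{abstract}

\maketitle

Ultracold atoms in optical resonators combine long-range interactions with a single, well-characterized loss channel. This makes them a natural setting for order far from equilibrium \cite{Ritsch}. A transversely pumped Bose-Einstein condensate (BEC) in such a resonator emulates the open Dicke model and its superradiant transition \cite{Dimer,Baumann}, and it supports several kinds of time crystals \cite{Review}. Quasiperiodic temporal order has also been studied in a continuously pumped cavity \cite{Torus}, in a driven van der Pol oscillator \cite{Cabot}, and in a four-level ensemble \cite{Shen}.

Shaking the pump lattice activates a third atomic level. Cosme \textit{et al.} predicted that this creates a dynamical bond density wave (DBDW), which in their simulations is long-lived near resonance and melts at larger detuning \cite{Cosme2019}. Skulte \textit{et al.} reduced the problem to a three-level Dicke model and identified its linear instability \cite{Skulte2021}. Kongkhambut \textit{et al.} observed the DBDW on a millisecond time scale and ascribed its decay mainly to atom loss \cite{Exp}. It was later found that, in some regimes, the DBDW decays into a dark state even in the lossless model \cite{Dark}. Recent semiclassical simulations show persistent order for other parameters \cite{Review}. To our knowledge, neither a proof that the DBDW can last nor a criterion for it has been given. Here we supply both for weak shaking, together with the amplitude, the spectrum, and the quantum lifetime of the permanent phase.

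We consider $N$ bosonic atoms with the levels $|1\rangle=|\mathrm{BEC}\rangle$, $|2\rangle=|\mathrm{DW}\rangle$ (density wave), and $|3\rangle=|\mathrm{BDW}\rangle$ (bond density wave). Up to a constant, the Hamiltonian of Ref.~\cite{Exp} is
\begin{align}
H/\hbar&=\omega\hat a^\dagger\hat a+\sum_{j=1}^N\Big[h_0(t)+\frac{\lambda}{\sqrt N}(\hat a+\hat a^\dagger)M(t)\Big]_j ,\label{H}\\
h_0&=\omega_D|2\rangle\langle2|+\omega_B|3\rangle\langle3|+\phi(t)(\omega_B-\omega_D)\big(|2\rangle\langle3|+|3\rangle\langle2|\big),\nonumber\\
M&=|1\rangle\langle2|-\phi(t)|1\rangle\langle3|+\mathrm{h.c.},\qquad \phi(t)=f_0\sin\omega_{\rm dr}t .\nonumber
\end{align}
Photon loss adds $\kappa(2\hat a\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\rho\})$ to the master equation. For $N\to\infty$, the field $\alpha=\langle\hat a\rangle/\sqrt N$ and the normalized condensate wave function $\psi$ obey
\begin{equation}
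\dot\alpha=-(\kappa+i\omega)\alpha-i\lambda S,\qquad i\dot\psi=(h_0+XM)\psi,\qquad X=\lambda(\alpha+\alpha^*),\quad S=\psi^\dagger M\psi .\label{MF}
\end{equation}
The bond order parameter is $j^B_x=\mathrm{Re}\,\psi_1^*\psi_3$. We take $\omega,\kappa,\lambda>0$ and $0<\omega_D<\omega_B<\omega_{\rm dr}$, and we abbreviate
\begin{equation}
\Omega^2=\omega^2+\kappa^2,\qquad g=\frac{4\omega\lambda^2}{\omega_D\Omega^2},\qquad \delta=\omega_{\rm dr}-\omega_B,\qquad \sigma=\omega_{\rm dr}+\omega_B .
\end{equation}
The undriven superradiant threshold is $g=1$ \cite{Dimer}.

A shaken superposition of $|1\rangle$ and $|3\rangle$ radiates at two frequencies. The slow line at $\delta$, which is the one reported in Ref.~\cite{Exp}, moves atoms into $|3\rangle$. A fast line at $\sigma$ returns them to $|1\rangle$. We show in the supplemental material that the fraction $q$ of atoms in $|3\rangle$ evolves, after a fast relaxation, as
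\begin{equation}
\dot q=f_0^2\,q(1-q)\,[G(x)+O(f_0)],\qquad x=g(1-q),\label{slow}
\end{equation}
as long as $x$ stays in a compact part of $(0,1)$. The net gain is
\begin{align}
G(x)&=2\kappa\omega\lambda^2\omega_{\rm dr}^2\left[\frac{\delta(\omega_D-\delta)^2}{|D(\delta,x)|^2}-\frac{\sigma(\omega_D+\sigma)^2}{|D(\sigma,x)|^2}\right],\label{G}\\
D(\nu,x)&=(\omega_D^2-\nu^2)(\Omega^2-\nu^2-2i\kappa\nu)-\omega_D^2\Omega^2x .\nonumber
\end{align}
Competing sideband rates, and self-oscillations fixed by their balance, are familiar from optomechanics \cite{Marquardt}. Here the balance is reached because depleting the BEC detunes the polariton from the slow line. The sign of $G$ is that of
\begin{equation}
Q(x)=\delta(\omega_D-\delta)^2|D(\sigma,x)|^2-\sigma(\omega_D+\sigma)^2|D(\delta,x)|^2 .\label{Q}
\end{equation}
This is a concave quadratic in $x$ that depends on neither $\lambda$ nor $f_0$. We call its real roots $x_-<x_+$ when they exist. We exclude the borderline cases $\delta=\omega_D$, $Q(0)Q(g)=0$, and a double root. All results hold for sufficiently small $f_0>0$, with the other parameters fixed.

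\textit{Our first result is the complete list of attractors below threshold.} For $g<1$, almost every solution of Eq.~\eqref{MF} converges to one of the following sets. Each is on the list only when its condition holds, and it then attracts an open set of initial states.
\begin{center}
\begin{tabular}{ll}
\hline
Attractor & Condition\\
\hline
BEC: $\alpha=0$, $\psi=|1\rangle$ & $Q(g)<0$\\
Dark states: $\alpha=0$, $\psi_1=0$ & $Q(0)>0$\\
Permanent DBDW: an exponentially attracting two-torus\qquad\qquad & $0<x_-<g$\\
\hline
\end{tabular}
\end{center}
In particular, if $Q(0)<0<Q(g)$, almost every initial state ends in the permanent DBDW. The torus also exists for every $g\ge1$, provided $0<x_-<1$. For any fixed $\bar x$ with $x_-<\bar x<\min(1,x_+)$, it then attracts almost every state with $g(1-|\psi_3|^2)\le\bar x$ and $|\alpha|\le3\lambda/\kappa$. In all cases the BDW population on the torus is
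\begin{equation}
|\psi_3|^2=q_*+O(f_0),\qquad q_*=1-x_-/g .\label{clamp}
\end{equation}

Thus the BEC population is clamped, much like the inversion of a laser. To leading order, the shaking strength sets the time needed to reach the DBDW, but not its amplitude. The permanent phase occurs for every $\omega$ and $\kappa$. Indeed, as $\delta\to0^+$, $Q(0)$ tends to a negative limit, while $Q(1)=\delta\omega_D^2|D(2\omega_B,1)|^2+O(\delta^2)>0$. Hence $0<x_-<1<x_+$ in a window of driving frequencies just above $\omega_B$. If instead $Q>0$ on all of $[0,g]$, the DBDW is a single pulse. By Eq.~\eqref{slow}, its passage between two populations takes the time $f_0^{-2}\int dq/[q(1-q)G]$, with relative error $O(f_0)$.

\textit{Our second result is that the response is incommensurate.} Take a compact interval of driving frequencies on which $x_-$ is a simple root in $(0,\min(1,g))$, and any $\epsilon>0$. For small $f_0$, and outside a fraction $\epsilon$ of this interval, the torus carries a smooth phase $\Theta=\Theta_0+\omega_{\rm BDW}t$. Here $\omega_{\rm BDW}=\omega_B+O(f_0^2)$, and $\omega_{\rm BDW}/\omega_{\rm dr}$ is irrational. The offset $\Theta_0$ is set by the initial state and can take any value. On the torus,
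\begin{align}
j^B_x&=\sqrt{q_*(1-q_*)}\,\cos\Theta+O(f_0),\label{jB}\\
X&=-if_0\omega\lambda^2\omega_{\rm dr}\sqrt{q_*(1-q_*)}\sum_\pm\frac{\omega_D+\nu_\pm}{D(\nu_\pm,x_-)}e^{-i(\Theta\pm\omega_{\rm dr}t)}+\mathrm{c.c.}+O(f_0^2),\label{X}
\end{align}
with $\nu_+=\sigma$ and $\nu_-=-\delta$. The slow line lies at $\omega_{\rm dr}-\omega_{\rm BDW}$, as predicted and measured before \cite{Cosme2019,Exp}. The condition $Q(x_-)=0$ adds a signature of permanence without free parameters. In the spectrum of $X$, the power of the fast line is $\delta/\sigma+O(f_0)$ times that of the slow line.

\textit{Our third result is the lifetime at finite $N$.} Mean-field theory for open Dicke models is known to be exact at fixed time \cite{Carollo}. Dephasing at a rate of order $1/N$ is expected from linearized and numerical studies of other models \cite{Navarrete,Nowoczyn}. We derive it for Eq.~\eqref{H} without a semiclassical truncation. Fix parameters as in the second result. Start from a coherent cavity state times $\psi^{\otimes N}$, at a point in the basin of the torus. Let $\hat O$ be $\hat a/\sqrt N$ or a collective one-atom observable divided by $N$, and let $\sum_kO_k(\omega_{\rm dr}t)e^{ik\Theta}$ be its mean-field value on the torus. For every fixed $t_0$, uniformly in $0\le t\le Nt_0$ as $N\to\infty$,
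\begin{equation}
\langle\hat O\rangle_t=\sum_kO_k(\omega_{\rm dr}t)\,e^{ik(\Theta_0+\omega_{\rm BDW}t+bt/N)}\,e^{-k^2dt/N}+O(e^{-ct})+o(1).\label{deph}
\end{equation}
The real constants $b$, $c>0$, and $d$ do not depend on $N$. Moreover,
\begin{equation}
d=\kappa\,\overline{|\partial_\alpha\Theta|^2},\qquad 0<d\le Cf_0^2,\label{d}
\end{equation}
where $\Theta$ is extended off the torus as the asymptotic phase, and the bar is the torus average. The oscillation of $\langle j_x^B\rangle$ therefore has the lifetime $N/d$. Its decay is pure dephasing, since the state stays concentrated on the torus.

For orientation, we insert the values $(\omega_D,\omega_B,\omega,\kappa)/2\pi=(4.2,\,10.0,\,12.65,\,3.6)$~kHz, which follow from the parameters and the mapping of Ref.~\cite{Exp}. At the experimental frequency $\omega_{\rm dr}/2\pi=11.5$~kHz, the first term of Eq.~\eqref{G} is about $2.4$ times the second at $x=0$ and $76$ times the second at $x=1$. By concavity, $Q>0$ on $[0,1]$, so weak shaking gives a transient even without atom loss. In contrast, $0<x_-<1<x_+$ for $0<\delta/2\pi\le0.6$~kHz. At $\delta/2\pi=0.2$~kHz we find $x_-\approx0.43$. For $g=0.9$ this gives $q_*\approx0.53$, and the amplitude in Eq.~\eqref{jB} is almost the maximal value $1/2$. The $|2\rangle\langle3|$ term of $h_0$, regarded as negligible in Ref.~\cite{Exp}, matters for this criterion. Dropping it divides the ratio of the two rates by $(\sigma-\omega_D)^2/(\delta+\omega_D)^2$. At $11.5$~kHz this factor is about $9$, enough to reverse the sign of the gain at $x=0$.

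These statements concern the three-level model. We have not estimated how small $f_0$ must be, so the experimental value $0.1\pi$ need not be covered. Above threshold, we do not treat a start with an empty level $|3\rangle$. Atom loss, collisions, the population-dependent cavity shift, and higher momentum modes lie outside Eq.~\eqref{H}, and they can modify or limit a real experiment \cite{Cosme2019,Johansen}.

In conclusion, the DBDW of the driven open three-level Dicke model is a true attractor in an explicitly known parameter region. A second emission line stabilizes it by returning atoms from the dark state. Its amplitude remains finite for arbitrarily weak shaking, and its quantum lifetime grows linearly with the atom number.

\clearpage
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

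\section{Mathematical details}

We write $f=f_0$ and $\tau=\omega_{\rm dr}t$ mod $2\pi$. The phase space consists of $\alpha$, of $\psi$ up to a phase, and of $\tau$. The symbols $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$. Since $|S|\le2$ for $f\le1$, every trajectory enters the region $|\alpha|\le3\lambda/\kappa$ and stays there. We use three standard theorems.

(T1) \textit{Normal hyperbolicity} \cite{NH}. Let a compact invariant manifold of a smooth flow or map carry isometric dynamics. Suppose its normal bundle splits into exponentially contracting and expanding parts. Then the points converging to it form an immersed manifold whose codimension is the expanding dimension. For each finite $r$, it persists under small smooth perturbations as the maximal invariant set of a fixed neighborhood, and it is $C^r$ jointly in position and parameters. If there is no expanding part, every nearby orbit converges exponentially, with uniform constants, to the orbit of a point on the manifold. The projection to that point is also jointly $C^r$.

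(T2) \textit{Quadratic forms} \cite{Coppel}. Suppose a bounded, uniformly nondegenerate quadratic form satisfies $\dot W\ge c|y|^2$ along the solutions $y(t)$ of a linear system with bounded coefficients. Then the solutions split into exponentially contracting and expanding parts. The expanding dimension is the number of positive eigenvalues of $W$.

(T3) \textit{Circle maps} \cite{KAM}. Fix $\gamma>0$ and a sufficiently large $r$. Let a circle diffeomorphism have a rotation number $\varrho$ with $|\varrho-j/k|\ge\gamma/k^3$ for all integers $j$ and $k\ge1$. If its $C^r$ distance $\varepsilon$ from the rotation by $2\pi\varrho$ is small enough, it is conjugate to that rotation by a map within $C\varepsilon$ of the identity in $C^3$. The constants depend only on $\gamma$.

\section{Three-level system in the Floquet basis}

Because $0<\omega_B-\omega_D<\omega_{\rm dr}$, the block of $h_0$ on $|2\rangle,|3\rangle$ has distinct Floquet multipliers at $f=0$. For small $f$, it therefore has periodic orthonormal Floquet states that depend smoothly on $f$. The perturbation is off-diagonal, so the quasienergies are $\varepsilon_{D,B}=\omega_{D,B}+O(f^2)$. Let $c_1,c_2,c_3$ be the amplitudes of $\psi$ in this basis, and let $n_j=|c_j|^2$. Equation~\eqref{MF} becomes, exactly,
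\begin{equation}
i\dot c_1=Xu,\qquad i\dot c_2=\varepsilon_Dc_2+X\beta_D^*c_1,\qquad i\dot c_3=\varepsilon_Bc_3+fX\beta^*c_1,\label{c}
\end{equation}
where $u=\psi_2-\phi\psi_3=\beta_D(\tau)c_2+f\beta(\tau)c_3$ and $\beta_D=1+O(f^2)$. The cavity equation is equivalent to
\begin{equation}
\ddot X+2\kappa\dot X+\Omega^2X=-2\omega\lambda^2S,\qquad S=2\,\mathrm{Re}(c_1^*u).\label{osc}
\end{equation}

To find $\beta$, write $\phi=f\sum_\pm(\pm i/2)e^{\mp i\tau}$ and recall that $\nu_\pm=\omega_B\pm\omega_{\rm dr}$. To first order, the $|2\rangle$ component of the third Floquet state is $f\sum_\pm(\pm i/2)e^{\mp i\tau}(\omega_B-\omega_D)/(\nu_\pm-\omega_D)$. Subtracting $\phi$ gives
\begin{equation}
\beta=\sum_\pm\beta_\pm e^{\mp i\tau}+O(f),\qquad \beta_\pm=\frac{i\omega_{\rm dr}}{2(\omega_D-\nu_\pm)} .
\end{equation}
Without the $|2\rangle\langle3|$ term one would have $|\beta_\pm|=1/2$ instead. We define the sources and the response function
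\begin{equation}
s_0=c_1^*c_2,\qquad s_\pm=f\beta_\pm e^{\mp i\tau}c_1^*c_3,\qquad K(\nu,x)=\frac{2\omega\lambda^2(\omega_D^2-\nu^2)}{D(\nu,x)} .
\end{equation}
Since $\mathrm{Im}\,K=4\kappa\omega\lambda^2\nu(\omega_D^2-\nu^2)^2/|D|^2$, Eq.~\eqref{G} reads
\begin{equation}
G(x)=-2\sum_\pm|\beta_\pm|^2\,\mathrm{Im}\,K(\nu_\pm,x).\label{GK}
\end{equation}
The population $m=n_1+n_2$ obeys
\begin{equation}
\dot m=-\dot n_3=2fX\,\mathrm{Im}(\beta c_1^*c_3)=O(f|\alpha||c_1|).\label{m}
\end{equation}
The dark states form a sphere $\mathcal S=\{\alpha=c_1=0\}$. It is invariant for every $f$, and the motion on it is unitary and conserves $m$.

\section{Slow evolution of the bond density wave population}\label{sec:slow}

For $c_1\ne0$, put $w=c_2/c_1$, $z=c_3/c_1$, and $v=\beta_Dw+f\beta z$. Then
\begin{equation}
\dot w=-i\varepsilon_Dw-iX(\beta_D^*-vw),\qquad \dot z=-i\varepsilon_Bz-iX(f\beta^*-vz),\qquad S=\frac{v+v^*}{1+|w|^2+|z|^2}.\label{wz}
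\end{equation}
At $f=0$ the set $\alpha=w=0$ is invariant. On it, $z$ rotates at $\omega_B$ and $p=1/(1+|z|^2)$ is constant. With $x=gp$, the linearization in $(\alpha,w)$ has the characteristic polynomial
\begin{equation}
\mu^4+2\kappa\mu^3+(\Omega^2+\omega_D^2)\mu^2+2\kappa\omega_D^2\mu+\omega_D^2\Omega^2(1-x).\label{char}
\end{equation}
Its Routh column is $1,\ 2\kappa,\ \Omega^2,\ 2\kappa\omega_D^2x,\ \omega_D^2\Omega^2(1-x)$. All four roots are thus stable for $0<x<1$. For $x<0$, two are stable and two are unstable.

Fix a compact interval of $p\in(0,1]$ on which $gp<1$. Just outside it, interpolate the vector field smoothly to one with $\dot z=-i\omega_Bz$ and with the linear $(\alpha,w)$ dynamics for $x=1/2$. The interpolated $x$ stays in $(0,1)$, so (T1) applies to the whole $z$ sphere times the $\tau$ circle. We obtain an attracting manifold $\mathcal M_f$ on which $(\alpha,w)=O(f)$, and a smooth projection $\pi$ onto it. We use them only where the vector field is unchanged. If the interval contains $p=1$, then $\mathcal M_f$ contains the BEC, which is an exact solution.

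To first order in $f$, the motion on $\mathcal M_f$ is the unique bounded solution of Eq.~\eqref{osc} with
\begin{equation}
\dot w=-i\omega_Dw-iX,\qquad S=p(w+w^*)+\sum_\pm(s_\pm+s_\pm^*),\qquad s_\pm\propto e^{-i\nu_\pm t}.
\end{equation}
At frequency $\nu$ we have $w+w^*=-2\omega_DX/(\omega_D^2-\nu^2)$. It follows that
\begin{equation}
X=-\sum_\pm K(\nu_\pm,gp)s_\pm+\mathrm{c.c.}+O(f^2).\label{X1}
\end{equation}
The first-order parts of $X$ and $v$ are thus combinations of $ze^{\mp i\tau}$ and their conjugates, with coefficients smooth in $|z|^2$. Equation~\eqref{wz} reduces to
\begin{equation}
\dot z=-i\omega_Bz+f^2\sum_{k,l=-1}^{1}F_{kl}(z)e^{2il\tau}+O(f^3|z|),\qquad F_{kl}(e^{i\vartheta}z)=e^{i(2k+1)\vartheta}F_{kl}(z).
\end{equation}
The numbers $l\omega_{\rm dr}-k\omega_B$ vanish only for $k=l=0$. All other terms are removed by the substitution
\begin{equation}
\zeta=z-f^2\sum_{(k,l)\ne(0,0)}\frac{F_{kl}(z)e^{2il\tau}}{2i(l\omega_{\rm dr}-k\omega_B)} .
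\end{equation}
The remaining term $F_{00}$ is $z$ times a function of $|z|^2$. With $\zeta=\sqrt{q/(1-q)}\,e^{-i\theta}$, we obtain
\begin{equation}
\dot q=f^2q(1-q)[A(q)+O(f)],\qquad \dot\theta=\omega_B+f^2[B(q)+O(f)]\label{nf}
\end{equation}
with smooth $A$ and $B$. Away from $q=0$, the error bounds hold in $C^r$, also with respect to $\omega_{\rm dr}$.

To identify $A$, note that $n_3-q$ is $f^2$ times a smooth function. The derivative of that function along the unperturbed rotation has zero mean over $(\theta,\tau)$. Hence $f^2q(1-q)A$ is the mean of $\dot n_3$ at order $f^2$. By Eqs.~\eqref{m}, \eqref{X1}, and \eqref{GK}, this mean is
\begin{equation}
-2\sum_\pm\mathrm{Im}\,K(\nu_\pm,x)\,|s_\pm|^2=f^2q(1-q)G(x).
\end{equation}
This proves Eq.~\eqref{slow}.

Now let $q_0\in(0,1)$ be a simple zero of $A$, and consider the map over $n=\lfloor f^{-2}\rfloor$ driving periods. Apply Gronwall's inequality in the frame rotating at $\omega_B$. It shows that this map is $O(f)$-close in $C^r$ to a rotation of $\theta$ composed with the time-$2\pi/\omega_{\rm dr}$ map of $(\dot q,\dot\theta)=(q(1-q)A,B)$. These comparison maps form a compact family. Each rotates the circle $q=q_0$ rigidly and is hyperbolic normal to it. By (T1), the $n$-period map has an invariant circle within $O(f)$ of $q=q_0$. As the maximal invariant set of a fixed annulus, this circle is also invariant under the one-period map. It sweeps out an invariant torus.

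Since $dx/dq=-g$ and $Q'(x_-)>0>Q'(x_+)$, the torus at $x_-$ attracts and the one at $x_+$ repels. This gives Eq.~\eqref{clamp}. Outside the two annuli, $q$ is strictly monotone unless $q=0$. For $g<1$, Eq.~\eqref{nf} also shows that the BEC attracts if $Q(g)<0$, and that it repels within $\mathcal M_f$ if $Q(g)>0$.

\section{Stability of the dark states}\label{sec:dark}

The reduction fails at $p=0$, where $|2\rangle$ is undamped. We therefore treat the region $m\le\eta_0$ directly, for a small constant $\eta_0$ and $f\le\eta_0$. Put $\varepsilon=m+f$ and $\nu_0=\omega_D$. Subtract the forced cavity field by defining
\begin{equation}
\tilde\alpha=\alpha-\sum_{j=0,\pm}\big[a(\nu_j)s_j+a(-\nu_j)s_j^*\big],\qquad a(\nu)=\frac{-i\lambda}{\kappa+i(\omega-\nu)} .
\end{equation}
Then
\begin{equation}
X=2\lambda\,\mathrm{Re}\,\tilde\alpha-\sum_j\big[K(\nu_j,0)s_j+\mathrm{c.c.}\big],\qquad K(\nu,0)=\frac{2\omega\lambda^2}{\Omega^2-\nu^2-2i\kappa\nu}.
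\end{equation}
Let $Y=(\tilde\alpha,s_0,s_+,s_-)$, so that $|Y|^2\asymp|\tilde\alpha|^2+|s_0|^2+f^2n_1$. We have $X=O(|Y|)$ and $c_1^*u=\sum_js_j+O(f|Y|)$. Equation~\eqref{c} and the cavity equation give
\begin{align}
\dot s_j&=-i\nu_js_j+O(\varepsilon|Y|),& \dot{\tilde\alpha}&=-(\kappa+i\omega)\tilde\alpha+O(\varepsilon|Y|),\\
\dot n_1&=2X\,\mathrm{Im}\sum_js_j+O(\varepsilon|Y|^2),& \dot n_2&=-2X\,\mathrm{Im}\,s_0+O(\varepsilon|Y|^2).
\end{align}

The three numbers $|\nu_j|$ are distinct and nonzero, and $\kappa>0$. Thus every quadratic monomial in $Y,Y^*$ other than the $|s_j|^2$ is a constant times its own derivative, up to $O(\varepsilon|Y|^2)$. We can therefore choose real quadratic forms $R_1,R_2$, each of whose terms contains a source $s_j$ or $s_j^*$, such that
\begin{align}
\frac{d}{dt}(n_1+R_1)&=\Gamma|s_0|^2-f^2G(0)n_1n_3+O(\varepsilon|Y|^2),\\
\frac{d}{dt}(n_2+R_2)&=-\Gamma|s_0|^2+O(\varepsilon|Y|^2).
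\end{align}
Here $\Gamma=2\,\mathrm{Im}\,K(\omega_D,0)>0$ and $|R_{1,2}|\le C\sqrt\varepsilon\,(n_1+|\tilde\alpha|^2)$. We now take $\eta_0$ small, independently of $f$.

If $Q(0)>0$, the function $W_+=n_1+R_1+2(n_2+R_2)+|\tilde\alpha|^2$ satisfies $W_+\asymp m+|\tilde\alpha|^2$ and $\dot W_+\le-c|Y|^2$. A trajectory that comes within a fixed small distance of $(\alpha,\psi)=(0,|3\rangle)$ therefore never leaves the region.

If $Q(0)<0$, the function $W_-=n_1+R_1-|\tilde\alpha|^2$ satisfies $\dot W_-\ge c|Y|^2$. Its quadratic part in the normal variables $(\alpha,c_1)$ has two positive and two negative eigenvalues.

In either case, a trajectory that stays in $m\le\eta_0$ forever has $\int|Y|^2dt<\infty$. Since $\dot Y$ is bounded, $Y\to0$. The trajectory then converges to $\mathcal S$.

\section{Relaxation from arbitrary initial states}

Put $\bar m=1$ if $g<1$. If $g\ge1$, choose $\bar m$ with $\bar x<g\bar m<\min(1,x_+)$. Fix a small $\eta<\eta_0$, independent of $f$, such that $Q$ has no zero in $[0,g\eta]$. Construct $\mathcal M_f$ for $\eta/4\le p\le\bar m$. Consider a state with $|\alpha|\le3\lambda/\kappa$ and $m\ge\eta$, and with $gm\le\bar x+O(f)$ if $g\ge1$. We claim that it either converges to $\mathcal S$ or is captured by $\mathcal M_f$, with $m$ changing by only $O(f)$ before capture.

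At $f=0$, $m$ is conserved, and
\begin{equation}
E=\frac{\dot X^2+\Omega^2X^2}{4\omega\lambda^2}+XS+\omega_Dn_2\qquad\text{obeys}\qquad \dot E=-\frac{\kappa\dot X^2}{\omega\lambda^2}.
\end{equation}
If $\dot X\equiv0$, then $S=-\Omega^2X/(2\omega\lambda^2)$ is constant. The equation $\dot s_0=-i\omega_Ds_0-iX(n_1-n_2)$ then gives $\mathrm{Im}\,s_0=0$ and $X[1-g(n_1-n_2)]=0$. Since $gm<1$, this forces $X=s_0=0$. By LaSalle's principle, every undriven trajectory tends to the normal state $n_1=m$, with $E=0$, or to the inverted state $n_2=m$, with $E=\omega_Dm$.

At the inverted state, the linearization in $(\alpha,s_0)$ has the polynomial \eqref{char} with $x=-gm$, so it is a saddle. The Lyapunov equation provides a quadratic form $W_I$ of signature $(2,2)$, smooth in $m$, with positive definite derivative. Let $I_\ell$ be the set where $|\alpha|^2+|c_1|^2\le\ell^2$ and $m\ge\eta/2$. In $I_\ell$, the corrections to the linearized equations have relative size $O(f+\ell)$. For small fixed $\ell$ and small $f$, we thus have
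\begin{equation}
\dot W_I\ge c\,(|\alpha|^2+|c_1|^2)\quad\text{in }I_\ell .
\end{equation}
By Eq.~\eqref{m}, a stay of any length in $I_\ell$ changes $m$ by $O(f)$. An infinite stay implies convergence to $\mathcal S$.

Next consider trajectories that start in $I_{\ell'}$, with $\ell'\ll\ell$, and later leave $I_\ell$. Their transit time diverges as $\ell'\to0$, because $\mathcal S$ is invariant. Any limit of their exit points, as $\ell',f\to0$, therefore has an undriven backward orbit inside $I_\ell$. That orbit comes from the inverted state, so the limit point has $E<\omega_Dm$ and flows to the normal state. By compactness, for small $\ell'$ and $f$, all exit points reach a prescribed neighborhood of the normal states within a bounded time. Also by compactness, every state under consideration reaches that neighborhood or $I_{\ell'}$ within a bounded time. Bounded times change $m$ by $O(f)$, which proves the claim.

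We can now prove the first result. A trajectory with $m<\eta$ forever converges to $\mathcal S$. Any other trajectory converges to $\mathcal S$ or follows an orbit on $\mathcal M_f$. That orbit converges to the BEC, converges to one of the two tori, or reaches $p=\eta/2$. For $g\ge1$ it cannot leave through $p=\bar m$, because $Q(g\bar m)>0$. Reaching $p=\eta/2$ requires $Q(0)>0$. For small $\eta$, the trajectory is then trapped by $W_+$ and converges to $\mathcal S$.

It remains to discard the unstable limits. The points converging to the repelling torus, or to an unstable BEC, are preimages of lower-dimensional sets under $\pi$ and the flow. They have measure zero. If $Q(0)<0$, apply (T2) to the normal linearization along $\mathcal S$, using $W_-$ for $m\le\eta_0$ and $W_I$ for $m\ge\eta$. There are two expanding directions everywhere on $\mathcal S$. By (T1), the points converging to $\mathcal S$ also have measure zero. The open basins were found in Secs.~\ref{sec:slow} and \ref{sec:dark}, so the proof is complete.

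\section{Incommensurate response frequency}

Put $y=\omega_B/\omega_{\rm dr}$, ranging over a compact interval $J$. Write the attracting circle as $q=q_y(\theta)$. By Eq.~\eqref{nf}, the one-period map on it is
\begin{equation}
P_y(\theta)=\theta+2\pi y+f^2\Psi(q_y(\theta),\theta;y,f),
\end{equation}
with $\Psi$ bounded in $C^r$. To control the dependence on $y$, repeat the construction of the circle with the rescaled parameter $(y-y_0)/f^2\in[-1,1]$. In the comparison maps, this parameter changes only the rotation angle. The perturbation remains $O(f)$ in $C^r$, jointly in the new parameter. Hence $\partial_yq_y=O(1/f)$ and $\partial_yP_y=2\pi+O(f)$.

The rotation number $\varrho(y)=y+O(f^2)$ is continuous. Let $J_\gamma$ be the set of $y$ for which it satisfies the condition in (T3). For $y\in J_\gamma$, a map $h_y=\mathrm{id}+O(f^2)$ conjugates $P_y$ to a rotation. For any $y'$, the map $h_y\circ P_{y'}\circ h_y^{-1}$ differs from that rotation by at most $2\pi(1+O(f))|y'-y|$. Therefore
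\begin{equation}
|\varrho(y')-\varrho(y)|\le(1+O(f))|y'-y| .
\end{equation}
The image $\varrho(J)$ contains an interval of length $|J|-O(f^2)$, of which a measure $O(\gamma)$ violates the condition. The Lipschitz bound then gives $|J_\gamma|\ge|J|-O(\gamma)-O(f)$. We choose $\gamma$ first and $f$ afterwards.

For $y\in J_\gamma$, define $\Theta$ at $\tau=0$ by composing $\pi$, the projection onto the circle within $\mathcal M_f$, and $h_y$. Extend it along the flow. This gives a $C^3$ angle near the torus that obeys, exactly,
\begin{equation}
\dot\Theta=\omega_{\rm BDW}\equiv\varrho\,\omega_{\rm dr}.\label{iso}
\end{equation}
The flow extends $\Theta$ to the whole basin. On the torus, $\theta=\Theta+O(f^2)$ and $q=q_*+O(f)$. Together with Eq.~\eqref{X1}, this proves Eqs.~\eqref{jB} and \eqref{X}.

At $f=0$, the equations are symmetric under $(\alpha,w)\to(-\alpha,-w)$, so $\partial_\alpha\pi=0$ on $\mathcal M_0$. Thus $\partial_\alpha\pi=O(f)$ on $\mathcal M_f$. The other maps that define $\Theta$ have uniformly bounded derivatives. It follows that
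\begin{equation}
\partial_\alpha\Theta=O(f)\quad\text{on the torus}.\label{small}
\end{equation}

\section{Lifetime at finite atom number}

Here $f$ and $\omega_{\rm dr}$ are fixed. Constants may depend on them, on $t_0$, and on the initial point, but not on $N$. We use the Husimi function, as Altland and Haake did for the closed two-level Dicke model \cite{Altland}.

\textit{Exact evolution.} Let $\Pi$ project on $|\sqrt N\alpha\rangle\otimes\psi^{\otimes N}$. After normalization, $\mathrm{Tr}(\rho\Pi)$ is a probability density, and we denote its averages by $\mathbb E$. Regard functions of $\psi$ as homogeneous of degree zero, and put $\mathcal D=(M\psi)\cdot\partial_\psi$. Then
\begin{equation}
\hat a\Pi=\sqrt N\alpha\,\Pi,\qquad \hat a^\dagger\Pi=\sqrt N(\alpha^*+N^{-1}\partial_\alpha)\Pi,\qquad \sum_jM_j\,\Pi=(NS+\mathcal D)\Pi ,
\end{equation}
and likewise for $h_0$. In the master equation, these identities give the mean-field drift plus the single correction $N^{-1}[2\kappa\partial_\alpha\partial_{\alpha^*}+i\lambda(\partial_\alpha\mathcal D-\partial_{\alpha^*}\mathcal D^*)]$. For a $C^2$ function $F$ that is constant outside a compact set, integration by parts yields
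\begin{equation}
\frac{d}{dt}\mathbb EF=\mathbb E\dot F+\frac1N\mathbb E\,LF,\qquad
L=2\kappa\partial_\alpha\partial_{\alpha^*}+i\lambda(\partial_\alpha\mathcal D-\partial_{\alpha^*}\mathcal D^*)+\text{first-order terms}.\label{hus}
\end{equation}
The dot is the derivative along Eq.~\eqref{MF}. The operator $L$ is real, has smooth coefficients, and is independent of $N$. Its diffusion matrix need not be positive. We will use only the positivity of the density.

\textit{Concentration on the torus.} Take a smooth function comparable to the squared distance from the torus, and integrate it along the flow over a long fixed time. Near the torus, the result $U$ satisfies $U\asymp\mathrm{dist}^2$ and $\dot U\le-cU$. After composing $U$ with the flow for a fixed time and rescaling, we may assume that $\{U\le3\}$ is a compact part of the basin and that $U<1/2$ at the initial point.

Apply Eq.~\eqref{hus} to a nondecreasing function of $U$ that equals $U$ for $U\le2$ and is constant for $U\ge3$. For $t\le Nt_0$, this gives $\int_0^t\mathbb E[U1_{U\le2}]\,dt'\le C$. In particular, the time-integrated probability of the shell $1\le U\le2$ is bounded.

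Let $\chi(U)$ decrease smoothly from $1$ at $U\le1$ to $0$ at $U\ge2$. Then $\dot\chi\ge0$, and $L\chi$ is supported in the shell. Initially, $\mathbb E\chi=1-O(1/N)$. Applying Eq.~\eqref{hus} first to $\chi$ and then to $\chi U$ gives
\begin{equation}
\mathbb E[1-\chi]+\int_0^t\mathbb E\dot\chi\,dt'\le\frac CN,\qquad \mathbb E[\chi U]\le C\Big(e^{-ct}+\frac1N\Big).\label{conc}
\end{equation}

\textit{Evolution of the phase.} Put $\xi=\partial_\alpha\Theta$ and $\upsilon=\mathcal D\Theta$. Then $Le^{ik\Theta}=\ell_ke^{ik\Theta}$, where
\begin{equation}
\ell_k=ikL\Theta-k^2\Delta,\qquad \Delta=2\kappa|\xi|^2+i\lambda(\xi\upsilon-\xi^*\upsilon^*).
\end{equation}
Let $F_k=\chi e^{ik(\Theta-\omega_{\rm BDW}t)}$. Equations~\eqref{iso}, \eqref{hus}, and \eqref{conc} and the shell bound give
\begin{equation}
\mathbb EF_k(t)=e^{ik\Theta_0}+\frac1N\int_0^t\mathbb E[\ell_kF_k]\,dt'+o(1).
\end{equation}
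On the torus, approximate $\ell_k$ within $\epsilon'$ by a trigonometric polynomial in $(\Theta,\tau)$. Each nonconstant term is a time derivative, because $\varrho$ is irrational. Hence $\ell_k=\overline{\ell_k}+\dot Z+O(\epsilon')+O(\sqrt U)$, with $Z$ a trigonometric polynomial. Equation~\eqref{hus} applied to $ZF_k$ shows that $\int_0^t\mathbb E[\dot ZF_k]\,dt'=O(1)$. By Eq.~\eqref{conc}, the $\sqrt U$ term contributes $O(N^{-1/2})$ to $\mathbb EF_k$. We apply Gronwall's inequality, let $N\to\infty$, and then let $\epsilon'\to0$. Uniformly for $t\le Nt_0$,
\begin{equation}
\mathbb EF_k(t)=e^{ik\Theta_0+(ikb-k^2d)t/N}+o(1),\qquad b=\overline{L\Theta},\quad d=\overline\Delta .\label{Fk}
\end{equation}

\textit{Diffusion constant.} Let $\Lambda=\partial_\psi\Theta$. This row vector satisfies $\Lambda\psi=0$ and $\upsilon=\Lambda M\psi$. Differentiating Eq.~\eqref{iso} with respect to $\alpha$ and $\psi$ gives
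\begin{equation}
\dot\xi=(\kappa+i\omega)\xi+i\lambda(\upsilon-\upsilon^*),\qquad
\dot\Lambda=i\Lambda(h_0+XM)+i\lambda(\xi-\xi^*)\psi^\dagger(M-S).\label{adj}
\end{equation}
Therefore
\begin{equation}
\frac{d}{dt}\big(|\xi|^2+|\Lambda|^2\big)=2\kappa|\xi|^2+2i\lambda(\xi\upsilon-\xi^*\upsilon^*)=2\Delta-2\kappa|\xi|^2 .
\end{equation}
The left side averages to zero on the torus, so $d=\kappa\overline{|\xi|^2}$. Equation~\eqref{small} gives $d\le Cf^2$, with $C$ independent of $f$ at fixed $\gamma$.

Suppose that $d=0$, so that $\xi\equiv0$ on the torus. Then $\Lambda\ne0$, because $\Theta$ is a coordinate there. By Eq.~\eqref{adj}, $\upsilon$ is real, and $\Lambda^\dagger$ solves the same Schr\"odinger equation as $\psi$. Consider the variation $\delta\alpha=0$, $\delta\psi=i\Lambda^\dagger$ at fixed $\tau$. It has $\delta S=i(\upsilon^*-\upsilon)=0$, so it solves the linearization of Eq.~\eqref{MF}, with constant nonzero norm for all real $t$. Any stable component would grow backward in time. The variation is therefore tangent to the invariant circle, along which $d\Theta\ne0$. But $\delta\Theta=\Lambda\,\delta\psi+\mathrm{c.c.}=i|\Lambda|^2-i|\Lambda|^2=0$. This contradiction shows that $d>0$ and proves Eq.~\eqref{d}.

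\textit{Observables.} We have $\langle\hat a\rangle/\sqrt N=\mathbb E\alpha$. For a one-atom matrix $\mathsf O$, we have $\langle\sum_j\mathsf O_j\rangle=(N+3)\,\mathbb E[\psi^\dagger\mathsf O\psi]-\mathrm{Tr}\,\mathsf O$. The photon number $N_P=\langle\hat a^\dagger\hat a\rangle$ obeys $\dot N_P\le-2\kappa N_P+4\lambda\sqrt{NN_P}$, so $\mathbb E|\alpha|^2$ is bounded. By Eq.~\eqref{conc} and the Cauchy-Schwarz inequality, each observable may be replaced by $\chi$ times its value at the torus point with the same $(\Theta,\tau)$. The error is $O(e^{-ct}+N^{-1/2})$, after reducing $c$. The Fourier series of that value converges absolutely and uniformly. Inserting Eq.~\eqref{Fk} term by term proves Eq.~\eqref{deph}.

\end{document}
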